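\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\def\S{\mathcal{S}^{\downarrow}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\tP{\widetilde{\mathbb{P}}}
\def\tE{\widetilde{\mathbb{E}}}
\def\eps{\varepsilon}

\begin{document}

\title{Recurrence of Split-Merge Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a unit mass whose fragments split and merge at random is reassembled infinitely often. The criteria of Mayer-Wolf, Zeitouni and Zerner for this problem leave a gap, which contains the uniform splitting law. We first attach marks to the ranked masses, as in Kingman's paintbox, in order to average over the large fragments. We then express the return probability through an explicit exponential functional. Finally we determine, for every splitting law, the critical value of the ratio $\theta$ between the splitting and merging rates. For regular laws an integral test also decides the critical case. With uniform splitting the return probability is of order $t^{-\theta}$, so the chain is recurrent exactly when $\theta\le1$.
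\end{abstract}

\section{Introduction}

Systems whose parts both break up and stick together arise in polymer chemistry, in random permutations and in the loop representations of quantum magnets (see \cite{aldous,guw} for surveys). This paper concerns one of the simplest such models, the split-merge chain, and whether it returns to its starting point. We begin informally and leave precise definitions to Section 2.

A unit mass is divided into fragments, and only their ranked masses are recorded. Fix a probability measure $\sigma$ on $(0,1/2]$ and numbers $\beta_m,\beta_s\in(0,1]$, and put $\theta=\beta_s/\beta_m$. At each step two fragments are drawn independently, with probabilities equal to their masses. If they are different, they merge with probability $\beta_m$. If the same fragment is drawn twice, then with probability $\beta_s$ it is cut in proportions $v$ and $1-v$, where $v$ has law $\sigma$. Call the chain \textit{recurrent} if, started from the unbroken state $\bar p=(1,0,0,\dots)$, it returns there almost surely, and \textit{transient} otherwise.

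The basic example has $\sigma$ uniform and $\beta_m=\beta_s=1$. It describes the long cycles of a permutation that is repeatedly multiplied by random transpositions. Tsilevich \cite{tsilevich} showed that the Poisson--Dirichlet law is invariant for it, and uniqueness was proved in \cite{dmzz} and by coupling in \cite{schramm}. For general $\sigma$ no such description by permutations is available.

The recurrence problem was raised by Mayer-Wolf, Zeitouni and Zerner. They proved \cite[Theorem 2]{mzz} that $\bar p$ is positive recurrent if and only if $\int v^{-1}\sigma(dv)<\infty$, and that it is transient if $\int_0^{1/2}dx/\sigma((0,x])<\infty$. They point out that the uniform law satisfies neither condition. To measure the gap, put
\begin{equation}\label{K}
K(t)=\int\min(t,1/v)\,\sigma(dv)=\int_0^t\sigma((0,1/s])\,ds,\qquad
\gamma=\liminf_{t\to\infty}\frac{K(t)}{\log t}.
\end{equation}
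The first condition says that $K$ is bounded. The second implies $K(t)\ge c\log^2t$, by Cauchy--Schwarz. Neither involves $\theta$. We know of no later result in the gap, except that the basic example can be computed from the characters of the symmetric group; we do not claim that single case as new.

We show that, for every $\sigma$, \textit{the chain is recurrent if $\theta\gamma<2$ and transient if $\theta\gamma>2$}. If $\sigma((0,x])/x$ has bounded variation, the critical case is settled too: the chain is recurrent if and only if $\int^\infty e^{-\theta K(t)/2}dt=\infty$.

Our approach comes from Berestycki's study of ranked fragmentations \cite{berestycki}. Ranked masses have no genealogy, and he restores one by following points sampled as in Kingman's paintbox \cite{kingman}. He then shows that, near the unbroken state, a fragmentation is governed by the records of the Poisson process of detached pieces. Here the same comparison suggests the criterion. The sampled points make it rigorous for general $\sigma$, because they carry the derivative of the semigroup with respect to the masses.

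In Section 2 we introduce these marked processes and bound the mass of the small fragments. In Section 3 we use the marks to show that the large fragments have only one equilibrium. In Section 4 we estimate the return probability and prove the main result, Theorem \ref{main}.

\section{Definitions and first properties}

\subsection{Ranked split-merge processes}

Let $\S$ be the set of sequences $p_1\ge p_2\ge\dots\ge0$ with $|p|:=\sum p_i\le1$. It is compact in the product topology. Let $\S_1=\{|p|=1\}$ and $\|p\|^2=\sum p_i^2$. The entries of $p$ are called blocks. Write $M_{ij}p$ for the result of merging blocks $i$ and $j$, and $S_i^vp$ for the result of replacing $p_i$ by $vp_i$ and $(1-v)p_i$. Throughout, $a=\theta/2$.

\begin{definition}
The split-merge process $X$ is the Markov process with generator
$$L\varphi(p)=\sum_{i<j}p_ip_j\,[\varphi(M_{ij}p)-\varphi(p)]+a\sum_ip_i^2\int[\varphi(S_i^vp)-\varphi(p)]\,\sigma(dv).$$
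Its semigroup is $(P_t)$, and its return probability is $Q(t)=\P_{\bar p}(X_t=\bar p)$.
\end{definition}

The chain of the introduction has kernel $I+2\beta_mL$, so $X$ is that chain run at the times of a Poisson process. Thus the chain is recurrent if and only if $\int_0^\infty Q(t)\,dt=\infty$. On $\S$ the total jump rate is at most $a+1/2$. We use three facts from \cite[Lemmas 4 and 5, Theorem 6]{mzz}.
\begin{itemize}
\item[(F1)] $L$ maps continuous functions on $\S$ to continuous functions.
\item[(F2)] Every invariant law $\mu$ on $\S$ satisfies $(1+2a)\mu(\|p\|^2)=\mu(|p|^2)$.
\item[(F3)] There is an invariant law carried by $\S_1$.
\end{itemize}

We also start $X$ from \textit{finite vectors}, meaning finite lists of positive masses in any order. Functions of such vectors are always symmetric. All rates are quadratic, which gives the \textit{scaling property}: if $X$ starts from $p$, then $(cX_{c^2t})_{t\ge0}$ is the process started from $cp$.

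A \textit{monomial} is a finite product of power sums $\sum_ip_i^m$ with $m\ge2$. Together with the constants, monomials span a dense subspace of $C(\S)$, by Stone--Weierstrass. If $f$ is a monomial of degree $k$, then $0\le f\le1$ and $0\le\partial_if\le k$ when $|p|\le1$.

The letters $C,c$ denote positive constants that may change from line to line. They depend only on $\sigma$, $a$ and the objects fixed in the statement at hand. We use Bernstein's inequality in the following form \cite{dvz}: if $N$ is a martingale with $N_0=0$, jumps bounded by $b$ and $\langle N\rangle\le w$, then
$$\P(\sup N\ge z)\le\exp\big(-z^2/(2w+2bz)\big).$$

\subsection{Marked processes}

\begin{definition}
A mark is a point attached to a block. When its block merges, it moves to the merged block. When its block splits in proportions $v$ and $1-v$, it moves to the two pieces with probabilities $v$ and $1-v$. Different marks choose independently. We write $I_t$ for the index of the marked block and $\widehat L$ for the generator of $(X_t,I_t)$.
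\end{definition}

If the marks are initially placed by size-biased sampling, they form a paintbox directed by $X_t$ at each time. This is the passage from ranked masses to partitions used in \cite{berestycki}. We shall need only two marks.

\begin{lemma}\label{meet}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. If two marks start in blocks $i\ne j$ of a finite vector $p$, the first time $\tau$ at which they share a block satisfies
$$\P\big(\tau>C_\eps(p_i^{-2}+p_j^{-2})\big)\le\eps^2 .$$
\end{lemma}

\begin{proof}
Before $\tau$, let $x,y$ be the masses of the marked blocks and put $Z=1/x+1/y$. Mergers with unmarked blocks decrease $Z$. The first marked block splits at rate $ax^2$, and this increases $1/x$ by $1/x$ on average. Hence the drift of $Z$ is at most $a(x+y)=axyZ$.

Let $\alpha=\min(1,1/a)$. By concavity the drift of $Z^\alpha$ is at most $xyZ^\alpha$. The marked blocks merge at rate $xy$, so $Z_t^\alpha\mathbf 1_{\{t<\tau\}}$ is a nonnegative supermartingale. Therefore $Z$ exceeds $RZ_0$ before $\tau$ with probability at most $R^{-\alpha}$. As long as it does not, $xy\ge(RZ_0)^{-2}$. Thus
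$$\P(\tau>u)\le R^{-\alpha}+\exp(-u/(RZ_0)^2).$$
Choose $R$ large, and then $u/Z_0^2$ large.
\end{proof}

\subsection{Small fragments}

The next estimates will also be applied to a tilted version of $X$, so we allow slightly more general rates.

\begin{definition}
A process on finite vectors is \emph{accelerated} if its rates are obtained from those of $X$ as follows. Besides the \emph{ordinary} mergers, at rate $p_ip_j$, there may be \emph{additional} mergers. The rate of each split is multiplied by a factor in $[0,1]$. The additional rates and the factors may depend on time and on the current state.
\end{definition}

We measure the mass in blocks smaller than $1/r$ by
$$\Lambda_r(p)=\sum_ip_ie^{-rp_i},\qquad\text{and put}\qquad D_r(p)=-\partial_r\Lambda_r(p)=\sum_ip_i^2e^{-rp_i}.$$
Both are nonincreasing in $r$. When $|p|\le1$ we have $D_r\le\min(1,1/r)$ and $|\partial_rD_r|\le1$. Define
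$$\kappa(r)=\frac{1+2a}{r^2}+a\int v\min\big(1,(rv)^{-2}\big)\sigma(dv),\qquad F_0(r)=4\int_r^\infty\kappa(r')\,dr'.$$
The function $\kappa$ is decreasing, and for $r\ge1$
\begin{equation}\label{F0}
4/r\le F_0(r)\le CK(r)/r .
\end{equation}
By dominated convergence $K(r)/r\to0$.

Merging blocks of masses $x$ and $y$ decreases $\Lambda_r$ by
$$xe^{-rx}(1-e^{-ry})+ye^{-ry}(1-e^{-rx})\in[0,1/r],$$
and the reverse split increases it by the same amount. Summing over pairs, the ordinary mergers give $\Lambda_r$ a drift of at most $-(|p|-\Lambda_r)D_r+\sum p_i^3e^{-rp_i}$. The splits give at most
$$a\sum_ip_i^3\int\big(ve^{-rp_iv}+(1-v)e^{-rp_i(1-v)}\big)\sigma(dv).$$
Use $z^2e^{-z}\le1$. For an accelerated process with $|p|\le1$, ordinary mergers and splits together then give $\Lambda_r$ a drift of at most
\begin{equation}\label{drift}
\kappa(r)-(|p|-\Lambda_r)D_r ,
\end{equation}
while additional mergers can only decrease $\Lambda_r$. This is a form of the classical Burgers equation for the multiplicative kernel (see \cite{aldous}). We integrate it along a line.

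\begin{lemma}\label{dust}
Let $F=F_0+F_1$, where $F_1$ is continuous, nonincreasing and tends to $0$. Choose $r_0\ge1$ with $F(r_0)\le1/8$. Let $X$ be accelerated and start from $p$, with $1/2\le|p|\le1$. For $r\ge r_0$ and $u\ge0$ there is a random variable $M\in[0,1]$ such that $\P(M\ge z)\le e^{-crz^2}$ for all $z>0$, and
$$(\Lambda_r(X_u)-F(r))^+\le8\big(\Lambda_{r+u/4}(p)-F(r+u/4)\big)^++8M .$$
\end{lemma}

\begin{proof}
For $s\in[0,u]$ put $r(s)=r+(u-s)/4$ and $Z_s=\Lambda_{r(s)}(X_s)-F(r(s))$. Let $N$ be the compensated sum of the jumps of $Z$ caused by ordinary mergers and splits. Its jumps are at most $1/r$, and
$$\langle N\rangle_u\le(a+1/2)\int_0^ur(s)^{-2}ds\le(4a+2)/r.$$
By Bernstein's inequality, $M=\min(1,\sup N)$ has the stated tail.

The motion of $r(s)$ contributes at most $\frac14D_{r(s)}-\kappa(r(s))$ to the drift of $Z$. As long as $Z_s\le1/8$ we have $|p|-\Lambda_{r(s)}\ge1/4$, so (\ref{drift}) shows that $Z-N$ is nonincreasing. If $Z_0^++M<1/8$, it follows that $Z$ never reaches $1/8$, and $Z_u\le Z_0+M$. Otherwise $Z_u\le1\le8(Z_0^++M)$.
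\end{proof}

Let $\overline\Lambda(r)$ be the supremum of $\E\Lambda_r(X_u)$ over all $u\ge0$ and all accelerated processes started from $\bar p$.

\begin{corollary}\label{cor}
We have $\overline\Lambda(r)\to0$ as $r\to\infty$. For $r$ large enough, every accelerated process started from $\bar p$ satisfies, for all $u\ge0$ and $z,\ell>0$,
\begin{align}
\P\big(\Lambda_r(X_u)>F_0(r)+z\big)&\le e^{-crz^2},\label{tail}\\
\int_u^{u+\ell}\E D_r(X_s)\,ds&\le C\kappa(r)\ell+2\overline\Lambda(r).\label{avD}
\end{align}
\end{corollary}

\begin{proof}
Since $\Lambda_r(\bar p)=e^{-r}\le F_0(r)$, Lemma \ref{dust} with $F_1=0$ gives (\ref{tail}), and hence $\overline\Lambda(r)\to0$. By (\ref{drift}),
$$\int_u^{u+\ell}\E[(1-\Lambda_r)D_r](X_s)\,ds\le\kappa(r)\ell+\overline\Lambda(r).$$
Now use $D_r\le2(1-\Lambda_r)D_r+\mathbf 1_{\{\Lambda_r>1/2\}}$ and $\P(\Lambda_r>1/2)\le e^{-cr}\le C\kappa(r)$.
\end{proof}

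\section{Stationary split-merge processes}

The rate at which small pieces of a given size are produced depends on the large blocks. We must therefore exclude that these have different statistics on different time scales. The tool for this is the following.

\begin{proposition}\label{unique}
There is exactly one invariant law $\pi$ on $\S_1$.
\end{proposition}

For uniform $\sigma$ and $\theta\le1$ this is due to \cite{dmzz,schramm} (see \cite[Theorem 7.1]{guw}), and for bounded $K$ to \cite{mzz}. We need it for all $\sigma$ and $\theta$, so we include a proof. We first bound the gradient of the time averages of the semigroup, uniformly in time. We then compare a typical point of an invariant law with $\bar p$. This way of deducing uniqueness from equicontinuity is familiar from \cite{ls}.

\subsection{From ranked to marked processes}

Fix $F$ and $r_0$ as in Lemma \ref{dust}. For a finite vector with $1/2<|p|\le1$ put
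$$G(p)=1+\int_{r_0}^\infty\big((\Lambda_r(p)-F(r))^+\big)^4dr,\qquad d(p)=|p|-\tfrac12,\qquad W(p)=\frac{G(p)^2}{d(p)^2}.$$
These weights have three properties.
\begin{itemize}
\item[(G1)] $\E_p[W(X_u)^2]^{1/2}\le CW(p)$ for all $u\ge0$. Indeed $\E[M^{16}]^{1/4}\le Cr^{-2}$ in Lemma \ref{dust}, so Minkowski's inequality gives $\E_p[G(X_u)^4]^{1/4}\le CG(p)$.
\item[(G2)] Adding, deleting or changing at most two blocks multiplies $G$ by at most $C$, since it changes $\Lambda_r$ by at most $2/r$.
\item[(G3)] For each $\eps>0$ there is $C_\eps$ such that the blocks smaller than $\eta(p):=1/(C_\eps G(p))$ have total mass at most $6\eps$. To see this, choose $r_\eps\ge r_0$ with $F(r_\eps)\le\eps$, and let $r=r_\eps+G(p)/\eps^4$. If $\Lambda_r(p)>2\eps$, then $G(p)\ge1+(r-r_\eps)\eps^4$, which is absurd. So the blocks smaller than $1/r$ have mass at most $e\Lambda_r(p)\le6\eps$.
\end{itemize}

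\begin{lemma}\label{grad}
Let $f$ be a monomial and $\bar f_T=T^{-1}\int_0^TP_sf\,ds$. There is a constant $C$ such that $|\partial_i\bar f_T(p)|\le CW(p)$ for all $T\ge1$, all finite vectors with $1/2<|p|\le1$, and all $i$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $f$. For $0\le t\le T$ put $U_t=T^{-1}\int_0^tP_sf\,ds$ and $g_t(p,i)=\partial_iU_t(p)$. Then $0\le U_t\le1$ on $\{|p|\le1\}$, and $\partial_tU_t=LU_t+f/T$.

Differentiate $L\varphi$ with respect to $p_i$. When block $i$ merges, the chain rule passes the derivative to the merged block. When it splits, the derivative is shared between the pieces with weights $v$ and $1-v$. These are exactly the moves of a mark. The remaining terms come from differentiating the rates. In particular $L$ is a bounded operator on the functions of finite vectors of mass less than $2$ that are bounded and have bounded continuous partial derivatives. So $g$ exists and is bounded for fixed $T$, and $\partial_tg_t=\widehat Lg_t+h_t$, where
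\begin{align*}
h_t(p,i)={}&\sum_{j\ne i}p_j\,[U_t(M_{ij}p)-U_t(p)]\\
&+2ap_i\int[U_t(S_i^vp)-U_t(p)]\,\sigma(dv)+\partial_if(p)/T .
\end{align*}
Note that $|h_t|\le C$. Set $U_t=g_t=h_t=0$ for $t<0$. For every stopping time $\tau$,
\begin{equation}\label{dynkin}
g_t(p,i)=\E_{p,i}\Big[g_{t-\tau}(X_\tau,I_\tau)+\int_0^\tau h_{t-s}(X_s,I_s)\,ds\Big].
\end{equation}
The scaling property gives $U_t(cp)=c^{k-2}U_{c^2t}(p)$. Differentiating at $c=1$,
\begin{equation}\label{euler}
\Big|\sum_jp_j\,g_t(p,j)\Big|\le k .
\end{equation}

Let $A<\infty$ be the supremum of $|g_t(p,i)|/W(p)$ over $t\le T$, $p$ and $i$. Fix $\eps\in(0,1/2)$. The letter $B$ will stand for any quantity of the form $C_\eps+C\eps A$, where neither constant depends on $T$ and $C$ does not depend on $\eps$. We shall prove that $A\le B$. Taking $\eps$ small then bounds $A$ independently of $T$.

\medskip\noindent\textit{Large blocks.} Put marks in blocks $i\ne j$ and let $u=C_\eps(p_i^{-2}+p_j^{-2})$ as in Lemma \ref{meet}. Apply (\ref{dynkin}) to both marks at the minimum of $u$ and their meeting time. The terminal terms cancel if the marks have met. By Cauchy--Schwarz and (G1),
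$$|g_t(p,i)-g_t(p,j)|\le C_\eps(p_i^{-2}+p_j^{-2})+C\eps AW(p).$$
Multiply by $p_j$ and sum over the blocks with $p_j\ge\eta(p)$, for which $p_j^{-2}\le C_\eps W(p)$. The other blocks have mass at most $6\eps$, and for them we bound the difference by $2AW(p)$. Together with (\ref{euler}) this gives
\begin{equation}\label{large}
|g_t(p,i)|\le C_\eps p_i^{-2}+BW(p).
\end{equation}
If $p_i\ge\eps d(p)$, the right side is at most $BW(p)$.

\medskip\noindent\textit{Removing a small block.} It remains to treat a block of mass $x<\eps d(p)$. Write $p=(q,x)$. Then $d(q)\ge d(p)/2$, so $W(q)\le CW(p)$ by (G2). For $0\le y\le x$ let $q^{j,y}$ be $q$ with the mass $y$ added to block $j$. Again by (G2), $W(q^{j,y})\le CW(q)$. Using (\ref{large}) when $q_j\ge\eta(q)$, and the definition of $A$ otherwise, we obtain
\begin{equation}\label{add}
\sum_jq_j\,|g_t(q^{j,y},j)|\le BW(q),\qquad
\sum_jq_j\,|U_t(q^{j,x})-U_t(q)|\le xBW(q).
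\end{equation}
The second bound is the integral of the first over $y$. Both hold for every vector $q$ of the same total mass.

Let $\zeta$ be the first time at which the block $x$ merges or splits. Until then the other blocks evolve as a split-merge process $X'$ started from $q$. The time $\zeta$ is independent of $X'$ and exponential with rate $\lambda=x|q|+ax^2\ge x/2$. At that time the block merges with block $j$ with conditional probability $xX'_{\zeta,j}/\lambda$, and splits with probability $ax^2/\lambda\le2ax$. By the Markov property,
\begin{align*}
U_t(q,x)-U_t(q)={}&\frac1T\,\E\int_0^{\zeta\wedge t}[f(X'_s,x)-f(X'_s)]\,ds\\
&+\E\big[U_{t-\zeta}(X_\zeta)-U_{t-\zeta}(X'_\zeta)\big].
\end{align*}
The first term is at most $kx$. In the second, splits contribute at most $2ax$, and mergers at most $xBW(q)$ by (\ref{add}) and (G1). Thus
\begin{equation}\label{remove}
|U_t(q,x)-U_t(q)|\le xBW(q).
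\end{equation}

\medskip\noindent\textit{Small blocks.} Now mark the block $x$ and apply (\ref{dynkin}) at time $\zeta$. For $s<\zeta$, (\ref{add}) and (\ref{remove}) give
$$|h_{t-s}(X_s,I_s)|\le xBW(X'_s)+k/T .$$
Since $\E\zeta\le2/x$ and $h_{t-s}=0$ for $s>t$, (G1) shows that the integral in (\ref{dynkin}) contributes at most $BW(q)$. In the terminal term, mergers contribute at most $BW(q)$ by (\ref{add}) and (G1). Splits contribute at most $2ax\cdot CAW(q)\le C\eps AW(q)$. Hence $|g_t(p,i)|\le BW(p)$ for small blocks as well, and $A\le B$.
\end{proof}

\subsection{The invariant law}

\begin{proof}[Proof of Proposition \ref{unique}]
Existence is (F3). By ergodic decomposition, it suffices to show that $\bar f_T(\bar p)\to\pi(f)$ for every ergodic invariant law $\pi$ on $\S_1$ and every monomial $f$.

By the ergodic theorem, $\bar f_T\to\pi(f)$ outside a $\pi$-null set $\mathcal N$. Let $p^{(n)}=(p_1+\dots+p_n,p_{n+1},\dots)$. Since $\P_p(X_1=p^{(n)})>0$ and $\pi$ is invariant, there is a $p\in\S_1$ such that no $p^{(n)}$ lies in $\mathcal N$. If $p$ has finitely many blocks, then $p^{(n)}=\bar p$ for large $n$ and we are done.

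Otherwise apply Lemma \ref{grad} with $F_1(r)=\sum_i\min(p_i,1/r)$. Let $p_1+\dots+p_n\ge3/4$ and $m>n$. Consider the segment from $(1,0,\dots,0)$ to $(p_1+\dots+p_n,p_{n+1},\dots,p_m)$. On it the mass is at least $3/4$ and $\Lambda_r\le1/r+F_1(r)\le F(r)$. So $G=1$ and $W\le16$ there. Integrate the gradient along the segment and let $m\to\infty$, using that $\bar f_T$ is continuous by (F1). This gives
$$|\bar f_T(p^{(n)})-\bar f_T(\bar p)|\le C\sum_{i>n}p_i ,$$
with $C$ independent of $n$ and $T$. Let $T\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Large time asymptotic behavior}

We first recall a Poisson model that explains the answer, although it is not used in the proofs. Let $(u,v)$ range over a Poisson process of intensity $a\,du\,\sigma(dv)$, with $u\ge0$. Think of a piece of mass $v$ that is detached at time $u$ and reabsorbed at time $u+1/v$. No piece is missing at time $t$ exactly when the record $\max_{u\le t}(u+1/v)$ is below $t$, and this has probability $e^{-aK(t)}$. The set of such times is unbounded if and only if $\int^\infty e^{-aK(t)}dt=\infty$. This is the large-time form of Shepp's covering criterion \cite{shepp,ffs}.

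In the split-merge process the pieces come from all the blocks. A block of mass $x$ emits them at rate $ax^2$, and they live for a time of order $1/(xv)$. It should therefore contribute $axK(xt)$ to the exponent. Since the masses add up to $1$, one may hope for the same criterion.

\begin{theorem}\label{main}
Let $K$ and $\gamma$ be given by (\ref{K}), and let $a=\theta/2$.
\begin{enumerate}
\item For every $\sigma$ and every $\eps\in(0,1)$ there are constants $C,R$ such that, for all $t\ge1$,
$$C^{-1}t^{-\eps}e^{-(1+\eps)aK(t)}\le Q(t)\le Ce^{-(1-\eps)aK(t/R)} .$$
The chain is recurrent if $\theta\gamma<2$ and transient if $\theta\gamma>2$.
\item If $b(x)=\sigma((0,x])/x$ has bounded variation on $(0,1/2]$, then for all $t\ge1$
$$C^{-1}e^{-aK(t)}\le Q(t)\le Ce^{-aK(t)} .$$
The chain is then recurrent if and only if $\int_1^\infty e^{-\theta K(t)/2}dt=\infty$.
\end{enumerate}
\end{theorem}

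We start by writing $Q$ as an exponential functional. For $s>0$ and a finite vector $p$ of mass $1$, define
$$\Phi_s(p)=\prod_i(1-e^{-sp_i}),\qquad n_s(x)=\frac1{e^{sx}-1}.$$
The product $\Phi_s$ is a continuous analogue of the generating function of the hook characters of the symmetric group, the characters used to count long cycles in \cite{stanley,ak}. Put
$$\omega_s(x,v)=\frac{n_s(xv)+n_s(x(1-v))}{1+n_s(xv)+n_s(x(1-v))},\qquad
V_s(p)=\sum_ip_i^2\Big(n_s(p_i)+a\int\omega_s(p_i,v)\,\sigma(dv)\Big).$$
We have the elementary bounds
$$\frac1s-\frac x2\le xn_s(x)\le\frac{e^{-sx/2}}s,\qquad e^{-sxv}\le\omega_s(x,v)\le e^{-sxv}+e^{-sx/2}.$$
They give $|V_s-1/s|\le a+1/2$ and
\begin{equation}\label{V}
0\le V_s(p)-a\int D_{sv}(p)\,\sigma(dv)\le\frac Cs\,\Lambda_{s/4}(p).
\end{equation}
In particular $\sup_pV_s(p)\le CK(s)/s$ for $s\ge1$, and this tends to $0$.

\begin{lemma}\label{tilt}
For $t\ge1$, let $\tP$ be the law of the following accelerated process on $[0,t-1]$, started from $\bar p$. At time $t-s$, additional mergers occur at rate $p_ip_j(n_s(p_i)+n_s(p_j))$, and the rates of the splits are multiplied by $1-\omega_s(p_i,v)$. Write $Y_s=X_{t-s}$ for $1\le s\le t$. Then
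$$C^{-1}Q(t)\le\tE\exp\Big(-\int_1^tV_s(Y_s)\,ds\Big)\le CQ(t).$$
\end{lemma}

\begin{proof}
The key identity is
$$\frac{1-e^{-s(x+y)}}{(1-e^{-sx})(1-e^{-sy})}=1+n_s(x)+n_s(y).$$
So a merger multiplies $\Phi_s$ by $1+n_s(p_i)+n_s(p_j)$, and a split multiplies it by $1-\omega_s(p_i,v)$. Therefore
$$\frac{L\Phi_s}{\Phi_s}=\sum_ip_i(1-p_i)n_s(p_i)-a\sum_ip_i^2\int\omega_s(p_i,v)\,\sigma(dv).$$
Also $\partial_s\Phi_s/\Phi_s=\sum_ip_in_s(p_i)$. Thus $(\partial_s-L)\Phi_s=V_s\Phi_s$, and
$$\mathcal M_u=\Phi_{t-u}(X_u)\exp\Big(\int_0^uV_{t-u'}(X_{u'})\,du'\Big),\qquad0\le u<t,$$
is a positive martingale for the original process.

As $s\to0$, the function $\Phi_s/s$ is bounded by $1$ and converges to the indicator of $\bar p$. Since $V_s-1/s$ is bounded, letting $u\to t$ gives
\begin{equation}\label{exact}
\frac{\Phi_t(p)}t=\E_p\Big[\mathbf 1_{\{X_t=\bar p\}}\exp\int_0^t\big(V_s(X_{t-s})-1/s\big)\,ds\Big].
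\end{equation}
Taking $t=1$, we see that $\P_p(X_1=\bar p)/\Phi_1(p)$ is bounded above and below, uniformly in $p$. By the Markov property, $Q(t)$ is then comparable to $\E_{\bar p}\Phi_1(X_{t-1})$.

The change of measure with density $\mathcal M_{t-1}/\mathcal M_0$ multiplies the rate of a jump $p\to p'$ at time $t-s$ by $\Phi_s(p')/\Phi_s(p)$. It therefore produces $\tP$, and
$$\E_{\bar p}\Phi_1(X_{t-1})=(1-e^{-t})\,\tE\exp\Big(-\int_1^tV_s(Y_s)\,ds\Big).\qedhere$$
\end{proof}

The next lemma replaces the large blocks by their equilibrium, with an exponentially small probability of error. It is the only place where Proposition \ref{unique} is needed.

\begin{lemma}\label{ld}
For $R\ge1$ and $\eps>0$ there are $C,c$ such that, for all $t\ge1$, $v\in(0,1/2]$ and $1\le\ell\le\min(t,R/v)$,
$$\tP\Big(\Big|\int_1^\ell D_{sv}(Y_s)\,ds-\frac{\pi(1-\Lambda_{\ell v})}v\Big|>\eps\ell\Big)\le Ce^{-c\ell}.$$
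\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. Let $\mu_\ell=(\ell-1)^{-1}\int_1^\ell\delta_{Y_s}ds$. We first show that, for each $\varphi\in C(\S)$ and $\eps>0$, uniformly in $t\ge\ell$,
\begin{equation}\label{ldphi}
\tP\big(|\mu_\ell(\varphi)-\pi(\varphi)|>\eps\big)\le Ce^{-c\ell}.
\end{equation}
There are $\delta>0$ and monomials $f_1,\dots,f_m$ such that $|\mu(\varphi)-\pi(\varphi)|\le\eps$ for every law $\mu$ on $\S$ satisfying
\begin{equation}\label{tests}
\max_j|\mu(Lf_j)|\le\delta,\qquad(1+2a)\mu(\|p\|^2)\ge1-12\delta .
\end{equation}
Otherwise compactness and (F1) would give an invariant law $\mu\ne\pi$ with $(1+2a)\mu(\|p\|^2)\ge1$. By (F2) it would be carried by $\S_1$, contradicting Proposition \ref{unique}. It remains to check (\ref{tests}) for $\mu_\ell$.

Let $f$ be a monomial of degree $k$. A merger changes $f$ by at most $k\min(p_i,p_j)$. The additional mergers therefore contribute at most $k\sum p_i^2n_s(p_i)\le kV_s$ to its drift. The suppressed splits contribute at most $V_s$. So under $\tP$ the drift of $f$ is $Lf+o(1)$ as $s\to\infty$, uniformly in the state. The same bounds show that the martingale part, whose jumps are at most $1$, has bracket at most $C\ell$ over the period considered. By Bernstein's inequality, the first condition in (\ref{tests}) fails with probability at most $Ce^{-c\ell}$.

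For the second condition let $r=\delta\ell$, and consider $\sum_i(1-e^{-rp_i})$, which lies in $[0,r]$. A split increases it by at most $1$. A merger decreases it by $(1-e^{-rp_i})(1-e^{-rp_j})$. So the sum of the decrements due to ordinary mergers is at most $r$ plus the number of splits. The compensator of that sum has density at least
$$\tfrac12\big[(1-\Lambda_r)^2-\|p\|^2\big]\ge\tfrac12\big[1-2\Lambda_r-\|p\|^2\big],$$
and splits occur at rate at most $a\|p\|^2$. By Bernstein's inequality, outside an event of probability $Ce^{-c\ell}$,
$$(1+2a)\mu_\ell(\|p\|^2)\ge1-2\mu_\ell(\Lambda_r)-8\delta .$$
By (\ref{tail}), $\tE\mu_\ell(\Lambda_r>\delta)\le e^{-c\ell}$. Markov's inequality then gives $\mu_\ell(\Lambda_r)\le2\delta$ outside an event of probability $Ce^{-c\ell}$. This proves (\ref{ldphi}).

Finally, $\pi(1-\Lambda_{\ell v})/v=\int_0^\ell\pi(D_{sv})\,ds$. Cut $[0,\ell]$ into $n\ge16R/\eps$ equal intervals. On each of them, $sv$ is within $2R/n$ of a single point $r\in\{0,R/n,\dots,R\}$, so $|D_{sv}-D_r|\le2R/n$. Apply (\ref{ldphi}), with $\eps/(4n)$ in place of $\eps$, to these finitely many continuous functions $D_r$ at the times $j\ell/n$, $1\le j\le n$. The total error is at most $4R\ell/n+\eps\ell/2+1\le\eps\ell$.
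\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(1)]
It is enough to prove the bounds for small $\eps$, with a fixed multiple of $\eps$ in place of $\eps$. Given $R\ge1$, write
$$\ell_v=\min(t,R/v),\qquad Z_v=\int_1^{\ell_v}D_{sv}(Y_s)\,ds .$$

\medskip\noindent\textit{Upper bound.} Choose $R$ with $\pi(\Lambda_R)\le\eps$. The function $r\mapsto\pi(1-\Lambda_r)$ is concave and vanishes at $0$, so
$$\pi(1-\Lambda_{\ell_vv})/v\ge(1-\eps)\ell_v/R .$$
Lemma \ref{ld}, with $\eps/R$ in place of $\eps$, gives constants $C,c_0$ such that
$$\tP\big(Z_v<(1-2\eps)\ell_v/R\big)\le Ce^{-c_0\ell_v}.$$
Choose $v_0>0$ so small that $\sigma_0=\sigma((0,v_0])$ satisfies $a\sigma_0\le c_0$. If $\sigma_0=0$, then $K$ is bounded and there is nothing to prove. Otherwise, since $Z_v\ge0$,
$$\tE e^{-a\sigma_0Z_v}\le(1+C)\,e^{-(1-2\eps)a\sigma_0\ell_v/R}.$$
By (\ref{V}), $\int_1^tV_s(Y_s)\,ds\ge a\int_{(0,v_0]}Z_v\,\sigma(dv)$. Apply Lemma \ref{tilt}, and then H\"older's inequality with respect to the probability measure $\sigma/\sigma_0$ on $(0,v_0]$:
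\begin{align*}
Q(t)&\le C\exp\Big(\int_{(0,v_0]}\log\tE e^{-a\sigma_0Z_v}\,\frac{\sigma(dv)}{\sigma_0}\Big)\\
&\le C\exp\Big(-(1-2\eps)a\int_{(0,v_0]}\frac{\ell_v}R\,\sigma(dv)\Big).
\end{align*}
Since $\ell_v/R=\min(t/R,1/v)$, the last integral is at least $K(t/R)-1/v_0$.

\medskip\noindent\textit{Lower bound.} By Lemma \ref{tilt}, Jensen's inequality and (\ref{V}),
$$-\log Q(t)\le C+C\int_1^t\overline\Lambda(s/4)\,\frac{ds}s+a\int J(v)\,\sigma(dv),\qquad J(v)=\tE\int_1^tD_{sv}(Y_s)\,ds .$$
The first integral is $o(\log t)$ by Corollary \ref{cor}. It therefore suffices to prove that
\begin{equation}\label{J}
J(v)\le(1+2\eps)\min(t,1/v)+\eps\log t+C_\eps .
\end{equation}
For $v\le1/t$ this follows from $D_{sv}\le1$. Let $v>1/t$.

Cover the times $s\in[R/v,t]$ by the intervals $[r_j/v,2r_j/v]$, where $r_j=2^jR$ and $j\ge0$. At most $1+\log_2t$ of them are needed, and $D_{sv}\le D_{r_j}$ on the $j$th. By (\ref{avD}), for large $R$ these times contribute at most
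$$\sum_j\Big(\frac{Cr_j\kappa(r_j)}v+2\overline\Lambda(r_j)\Big)\le\frac{CF_0(R/2)}v+2\overline\Lambda(R)(1+\log_2t)$$
to $J(v)$, where $C$ does not depend on $R$. Fix $R$ so large that this is at most $\eps/v+\eps\log t+1$. The remaining times contribute $\tE Z_v$. By Lemma \ref{ld},
$$\tE Z_v\le\frac1v+\frac{\eps\ell_v}R+C\ell_ve^{-c\ell_v}\le\frac{1+\eps}v+C_\eps .$$
This proves (\ref{J}).

\medskip\noindent\textit{Conclusion.} If $a\gamma>1$, the upper bound with small $\eps$ gives $Q(t)\le Ct^{-1-\delta}$ for some $\delta>0$, so the chain is transient. If $a\gamma<1$, take $t_n\to\infty$ with $K(t_n)\le(\gamma+\eps)\log t_n$. Since $K$ is nondecreasing,
$$\int_1^{t_n}Q(t)\,dt\ge C^{-1}(t_n-1)\,t_n^{-\eps-(1+\eps)a(\gamma+\eps)} .$$
For small $\eps$ this tends to infinity, so the chain is recurrent.
\end{proof}

In the second part the regularity of $\sigma$ takes the place of averaging.

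\begin{proof}[Proof of Theorem \ref{main}-(2)]
Since $b(x)=1/x$ for $x\ge1/2$, the function $b$ has bounded variation on $(0,\infty)$. The same is then true of the smooth function
$$\psi(s)=s\int e^{-sv}\sigma(dv)=\int_0^\infty ze^{-z}\,b(z/s)\,dz .$$
Both functions are bounded, so $K(t)\le C\log t$ for $t\ge2$. We have $\int_0^t\psi(s)\,ds/s=\int v^{-1}(1-e^{-tv})\sigma(dv)$. Separating $v\le1/t$ from $v>1/t$ gives
$$\Big|\int_0^t\psi(s)\frac{ds}s-K(t)\Big|\le b(1/t)+\psi(t)\le C .$$
Next, $s\int D_{sv}(p)\,\sigma(dv)=\sum_ip_i\psi(sp_i)$, and
$$\Big|\sum_ip_i\psi(sp_i)-\psi(s)\Big|\le\int_0^s|\psi'(w)|\sum_ip_i\mathbf 1_{\{p_i\le w/s\}}\,dw\le e\int_0^s|\psi'(w)|\,\Lambda_{s/w}(p)\,dw .$$
Let $\nu$ be the finite measure $|\psi'(w)|\,dw+\delta_4$. Combining these estimates with (\ref{V}),
$$\mathcal E:=\Big|\int_1^tV_s(Y_s)\,ds-aK(t)\Big|\le C+C\int H_w\,\nu(dw),$$
where
$$H_w=\int_1^t\mathbf 1_{\{s\ge w\}}\Lambda_{s/w}(Y_s)\,\frac{ds}s .$$

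By (\ref{F0}), $F_0(r)\le r^{-1/4}/2$ for large $r$. So (\ref{tail}) gives $\tP(\Lambda_r(Y_s)>r^{-1/4})\le e^{-c\sqrt r}$ for all $s$. For large $y$,
$$H_w\le\log y+4+\int_1^t\mathbf 1_{\{s\ge wy\}}\mathbf 1_{\{\Lambda_{s/w}(Y_s)>(s/w)^{-1/4}\}}\frac{ds}s ,$$
and the last integral has mean at most $\int_y^\infty e^{-c\sqrt r}dr/r\le Ce^{-c\sqrt y}$. Hence
$$\tP(H_w>\log y+5)\le Ce^{-c\sqrt y}.$$
Thus $H_w$ has exponential moments of all orders, bounded uniformly in $w$ and $t$. Jensen's inequality with respect to the normalized measure $\nu$ gives $\tE e^{\mathcal E}\le C$, and consequently $\tE e^{-\mathcal E}\ge1/C$. Lemma \ref{tilt} completes the proof.
\end{proof}

\begin{remark}
If $\sigma$ is uniform, then $b=2$ on $(0,1/2]$ and $K(t)=2\log t+O(1)$. So $Q(t)$ is of order $t^{-\theta}$. The chain is transient for $\beta_s>\beta_m$ and recurrent for $\beta_s\le\beta_m$, and the recurrence is null by \cite[Theorem 2]{mzz}. In this case $V_s=\theta/s+(1-\theta)\sum p_i^2n_s(p_i)$. For $\theta=1$, (\ref{exact}) becomes the exact formula $\P_p(X_t=\bar p)=t^{-1}\prod_i(1-e^{-tp_i})$.
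\end{remark}

\begin{remark}
Part (2) applies whenever $\sigma$ has a density of bounded variation. If this density equals $c\,(1+\beta/\log(1/v))$ near $0$, with $c>0$, the critical value is $\theta=2/c$. There $Q(t)$ is of order $t^{-1}(\log t)^{-\beta}$, so the critical chain is recurrent exactly when $\beta\le1$. Part (1) also covers singular laws. For $\sigma=\sum_{k\ge1}2^{-k}\delta_{2^{-k}}$ the critical value is $\theta=2\log2$.
\end{remark}

\begin{remark}
Theorem \ref{main} leaves open only the case where $\theta\gamma=2$ and $b$ has unbounded variation. We do not know for which such laws the integral test remains valid.
\end{remark}

\end{document}
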